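\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{qst}[thm]{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{The critical bias of the Client-Waiter $H$-game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Client-Waiter $H$-game with bias $q$, Waiter repeatedly offers between one and $q+1$ free edges of $K_n$. Client keeps one of them, Waiter receives the others, and Client wins if he builds a copy of $H$. We prove that the critical bias has order $n^{(v_H-2)/(e_H-2)}$ whenever $H$ is strictly balanced in the sense of graph bootstrap percolation. This covers all cliques on at least five vertices, and almost all graphs. The same formula holds for the triangle, and up to a polylogarithmic factor for $K_4$ and for longer cycles. For strictly balanced graphs the exponent lies strictly between the Maker-Breaker exponent and the one predicted by the random graph. In particular, we answer a question of Dean and Krivelevich on the clique game.
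\end{abstract}

\section{Introduction}
In a positional game two players divide a finite board between them, and the outcome depends on whether one of them ends up owning a winning set (see the monographs \cite{Beck08,HKSS}). A basic example is the \emph{$H$-game}, where the board is $E(K_n)$ and the winning sets are the copies of a fixed graph $H$. One player is handicapped by a \emph{bias} $q$, and the main problem is to find the \emph{critical bias}, at which the winner changes.

In the \textbf{Maker-Breaker} game, Maker claims one edge per round and Breaker claims $q$. Bednarska and \L{}uczak \cite{BL} proved that the critical bias has order $n^{1/m_2(H)}$. In the \textbf{Waiter-Client} game, Waiter offers $q+1$ edges per round, Client keeps one, and Waiter tries to force a copy of $H$ into Client's graph. Nenadov \cite{Nen1}, settling a conjecture from \cite{BHL}, proved that the critical bias has order $n^{1/m(H)}$. Here
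\[
m(H)=\max_{J\subseteq H,\ v_J\ge1}\frac{e_J}{v_J},\qquad m_2(H)=\max_{J\subseteq H,\ v_J\ge3}\frac{e_J-1}{v_J-2}.
\]

This paper concerns the \textbf{Client-Waiter} game, which goes back to Beck \cite{Beck02}. In each round Waiter offers a nonempty set of at most $q+1$ free edges. Client takes one, and the others go to Waiter. Play continues until no edge is free, and Client wins if his graph contains a copy of $H$. A larger bias can only help Waiter, and we write $q_c(n,H)$ for the largest $q$ with which Client wins.

The known bounds on $q_c(n,H)$ differ by a power of $n$. Bednarska-Bzd\c{e}ga \cite{BB} proved that $q_c(n,H)\le n^{1/m'(H)+o(1)}$, where $m'(H)=\max_{J\subseteq H}(e_J-1)/v_J$. Dean and Krivelevich \cite{DK}, improving her lower bound, showed that $q_c(n,H)=\Omega(n^{1/m_2(H)}/\log n)$. They suggested that the critical bias might be $O(n^{1/m(H)})$, as the random graph predicts, and asked specifically whether $q_c(n,K_k)=O(n^{2/(k-1)})$. To our knowledge, the exponent of $q_c(n,K_k)$ was not known for any $k\ge3$.

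We show that the game is governed by a third density.

\begin{defn}
Let $H$ have $v\ge4$ vertices, $e$ edges and minimum degree at least $2$, and let
\[
\lambda=\lambda(H)=\frac{e-2}{v-2}.
\]
We call $H$ \emph{$\lambda$-balanced} if $e_J-1\le\lambda(v_J-2)$ for every subgraph $J$ with $3\le v_J<v$. It is \emph{strictly $\lambda$-balanced} if all these inequalities are strict.
\end{defn}

These are the balanced and strictly balanced graphs of graph bootstrap percolation \cite{BBM,BK}. The strictly $\lambda$-balanced graphs include $K_k$ for $k\ge5$, $K_{s,s}$ for $s\ge3$, and all but a vanishing proportion of the graphs on $k$ labelled vertices as $k\to\infty$ (Proposition~\ref{prp:examples}). Our main result is the following.

\begin{thm}\label{thm:main}
For every strictly $\lambda$-balanced graph $H$ there are $c,C>0$ such that, for all large $n$,
\[
c\,n^{(v_H-2)/(e_H-2)}\le q_c(n,H)\le C\,n^{(v_H-2)/(e_H-2)}.
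\]
\end{thm}

Such graphs satisfy $m(H)<\lambda(H)<m_2(H)$. Thus Client withstands a polynomially larger bias than Maker does, but a polynomially smaller one than the random graph suggests.

Simpler versions of our arguments apply without any balance assumption. Let
\[
\lambda^*=\max\left\{\lambda,\ \max_{J\subset H,\ 3\le v_J<v}\frac{e_J-1}{v_J-2}\right\},
\qquad
\lambda_*=\min_{J\subset H,\ 2\le v_J<v}\frac{e-e_J-1}{v-v_J}.
\]

\begin{thm}\label{thm:general}
For every graph $H$ with at least four vertices and minimum degree at least $2$ there is $C>0$ such that, for all large $n$,
\[
n^{1/\lambda^*}(\log n)^{-C}\le q_c(n,H)\le n^{1/\lambda_*}(\log n)^{C}.
\]
If $H$ is $\lambda$-balanced, then $\lambda^*=\lambda_*=\lambda$.
\end{thm}

The last sentence applies, for instance, to $K_4$ and to all cycles of length at least four. Together with a separate argument for the triangle, these theorems give the exponent of every clique game.

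\begin{thm}\label{thm:cliques}
For $k=3$ and for every $k\ge5$,
\[
q_c(n,K_k)=\Theta\left(n^{2(k-2)/(k^2-k-4)}\right).
\]
For $k=4$ the same holds up to a polylogarithmic factor.
\end{thm}

So the question of Dean and Krivelevich has a positive answer for all $k$, and for $k\ge4$ their bound is not tight. For $K_5$, the exponent was known to lie in $[1/3,5/9]$, the proposed upper bound was $1/2$, and the true value is $3/8$. For the triangle the critical bias is linear, while in the Maker-Breaker game it has order $\sqrt n$ \cite{CE}.

Let us explain where $\lambda$ comes from. Call a copy of $H$ a \emph{link} if two of its edges, its \emph{terminals}, are free and all its other edges belong to Client. Waiter must offer the two terminals in the same round, since otherwise Client takes both. Form an auxiliary graph on the free edges by joining the terminals of each link, and call its components \emph{classes}. Waiter has to offer each class at once, so he loses if some class has more than $q+1$ edges. If Client's graph were random with density $1/q$, an edge would be a terminal of about $n^{v-2}q^{-(e-2)}$ links, and large classes would appear when $q$ drops below $n^{1/\lambda}$. Of course, Waiter decides the order in which the edges are offered and Client decides which to keep, so this is only a heuristic. We show that neither player can change its prediction by more than a constant factor.

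\subsection{Related results}
In $H$-bootstrap percolation one repeatedly adds to $G_{n,p}$ any edge that completes a copy of $H$. Balogh, Bollob\'as and Morris \cite{BBM} showed that for cliques $K_k$, $k\ge4$, the threshold for reaching $K_n$ is $n^{-1/\lambda+o(1)}$. Bartha and Kolesnik \cite{BK} extended this to all $\lambda$-balanced graphs and introduced $\lambda_*$, and random graphs $H$ were treated in \cite{BKK}. Bartha, Kolesnik, Kronenberg and Peled \cite{BKKP} found the sharp threshold for $k\ge5$. By our results, for $\lambda$-balanced graphs the critical bias and the reciprocal of the percolation threshold have the same exponent. We use no theorem from these papers. We do borrow the Aizenman--Lebowitz argument \cite{AL}, as used in \cite{BBM}, of stopping a growing structure when it first exceeds a given size.

Our criterion for Waiter builds on the potential of Erd\H{o}s and Selfridge \cite{ES} and on the weight function method of Bednarska-Bzd\c{e}ga \cite{BB}. Offering elements from one dyadic range of weights is also the mechanism in Nenadov's recent work \cite{Nen2} on Waiter-Client games. Our criterion has to respect classes, and it has to lose only a constant factor in the bias for sets of logarithmic size. Client's random strategy is the one from \cite[Theorem 2.2]{DK}. There it is used to avoid a family of sets, while we use it to build one. The division of an exploration into regular and degenerate steps follows Nenadov, Steger and Stojakovi\'c \cite{NSS}.

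\subsection{Preliminaries}
Throughout, $H$ is fixed, $v=v_H$, $e=e_H$, and $n$ is sufficiently large. We write $b=q+1$ for the maximum size of an offer. Logarithms are to base $2$. An edge is regarded as a set of two vertices, so it may \emph{meet} a vertex set or lie \emph{inside} it. We write $A-g$ for the graph $A$ with the edge $g$ deleted. We make no attempt to optimize constants.

Section~\ref{sec:tools} contains a criterion for Waiter and a random strategy for Client. In Section~\ref{sec:game} we prove Theorems~\ref{thm:main}, \ref{thm:general} and \ref{thm:cliques}. Section~\ref{sec:final} lists the problems that remain.

\section{Game-Theoretic Tools}\label{sec:tools}
\subsection{A criterion for Waiter}
Consider a Client-Waiter game on any finite board. Suppose that before each round the free elements are partitioned into \emph{classes}, in a way that may depend on the play so far. Call a round \emph{ordinary} if at its start more than $b$ elements are free and every class has size at most $b/4$. For an element $y$ claimed by Client, let $s(y)$ be the size of its class in the round in which it was claimed.

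\begin{thm}\label{thm:criterion}
Let $L$ be a positive integer and let $\cF$ be a family of subsets of the board, each of size at most $L$. Waiter has a strategy which, as long as all rounds are ordinary, offers only unions of classes and ensures that every $Z\in\cF$ fully claimed by Client satisfies
\[
\prod_{y\in Z}\frac1{s(y)}\le 2^{70L}\sum_{Z'\in\cF}\left(\frac{16}{b}\right)^{|Z'|}.
\]
\end{thm}

\begin{proof}
Let $\beta=b/16$. The \emph{weight} of $Z\in\cF$ is zero if Waiter owns an element of $Z$. Otherwise it is $\beta^{-|Z|}\prod_y(\beta/s(y))$, where $y$ runs over Client's elements of $Z$. Let $\Phi$ be the total weight. It suffices to keep $\Phi$ at most $2^{70L}$ times its initial value.

For a set $W$ of free elements, let $w(W)$ be the total weight of the members of $\cF$ that meet $W$. For a class $P$ put $\rho(P)=w(P)/|P|$. If Waiter offers $W$ and Client takes an element of the class $P$, then the new total weight satisfies
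\begin{equation}\label{eq:change}
\Phi'\le\Phi-w(W)+\beta\rho(P).
\end{equation}
Suppose that $R>b$ elements are free, and put $r=R/(bL)$ and $a=2L\Phi/R$. Note that $\beta a=\Phi/(8r)$. Since $\sum_P|P|\rho(P)\le L\Phi$, the classes with $\rho\le a$ cover at least $R/2$ elements. Waiter distinguishes three cases.

\medskip\noindent\textbf{Case 1: $r\le16$.} He offers classes with $\rho\le a$, of total size between $b/4$ and $b/2$. By \eqref{eq:change}, $\Phi'\le(1+1/(8r))\Phi$. In the $i$-th last round of this kind we have $R\ge ib/4$, that is, $r\ge i/(4L)$. So there are at most $64L$ such rounds, and together they multiply $\Phi$ by at most
\[
\prod_{i=1}^{64L}\left(1+\frac Li\right)=\binom{65L}{L}\le2^{65L}.
\]

\noindent\textbf{Case 2: $r>16$, and the classes with $\rho\le a/r$ cover at least $b/4$ elements.} He offers such classes, of total size between $b/4$ and $b/2$. Now $\Phi'\le(1+1/(8r^2))\Phi$, and $r$ decreases by at least $1/(4L)$. Together these rounds multiply $\Phi$ by at most
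\[
\exp\Bigl(\frac18\sum_{i\ge0}\Bigl(16+\frac{i}{4L}\Bigr)^{-2}\Bigr)\le\exp(L)\le2^{2L}.
\]

\noindent\textbf{Case 3: neither of the above holds.} The classes with $a/r<\rho\le a$ cover at least $R/4$ elements. Hence for some $u>0$ the family $\mathcal P$ of classes with $u<\rho\le2u$ covers at least $R/(4\lceil\log r\rceil)\ge bL/2$ elements. In particular, $\sum_{P\in\mathcal P}w(P)>ubL/2$.

Waiter builds his offer greedily, starting from $W=\emptyset$. Suppose that $w(W)<ub/8$. A member of $\cF$ meets at most $L$ classes, so the members meeting $W$ contribute less than $ubL/8$ to $\sum_{P\in\mathcal P}w(P)$. Thus there is $P\in\mathcal P$ for which they contribute less than half of $w(P)$. This class is not yet in $W$, and adding it increases $w(W)$ by at least $u|P|/2$. Waiter continues until $w(W)\ge ub/8$.

The inequality $w(W)\ge u|W|/2$ holds throughout. So $|W|<b/4$ before the last addition, and the final offer is legal. Since $\beta\rho(P)\le ub/8$ for all $P\in\mathcal P$, \eqref{eq:change} gives $\Phi'\le\Phi$.
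\end{proof}

\subsection{A random strategy for Client}\label{sec:random}
Fix a deterministic strategy of Waiter and let $p=1/b$. In each round Client \emph{marks} at most one offered edge, in such a way that each offered edge is marked with probability exactly $p$. He takes the marked edge if there is one, and otherwise the first offered edge in some fixed order. Let $G$ be the graph of marked edges at the end of the game. For every set $I$ of edges,
\begin{equation}\label{eq:spread}
\Pr[I\subseteq G]\le p^{|I|}.
\end{equation}
Indeed, consider the quantity that equals $p^{-j}$ when $j$ edges of $I$ are marked and the rest are free, and equals $0$ otherwise. Its expectation is preserved by an offer containing at most one edge of $I$, and it vanishes after any other offer.

We need a standard bound on extension counts (compare \cite{Spencer}), with a proof that uses only \eqref{eq:spread}. Let $F$ be a fixed graph, $R\subseteq V(F)$ and $I\subseteq E(F)$. For an injection $\varphi:R\to V(K_n)$, let $X_\varphi$ count the injections $V(F)\to V(K_n)$ that extend $\varphi$ and map $I$ into $G$. For $R\subseteq U\subseteq V(F)$ put
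\[
\mu(U)=n^{v_F-|U|}p^{i(U)},
\]
where $i(U)$ is the number of edges of $I$ that are not inside $U$.

\begin{lem}\label{lem:ext}\text{}
\begin{enumerate}[label=\normalfont\bfseries(\roman*)]
\item With probability $1-n^{-\omega(1)}$, every $\varphi$ satisfies $X_\varphi\le(\log n)^{v_F+2}\max_U\mu(U)$.
\item For all $\gamma,a>0$ there is $C=C(F,\gamma,a)$ with the following property. If $\mu(U)\le n^{-\gamma}$ for all $U\ne V(F)$, then with probability at least $1-n^{-a}$ every $\varphi$ satisfies $X_\varphi\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $k$ extensions of $\varphi$ one after another. For each, let $U\supseteq R$ be the set of vertices mapped into $\varphi(R)$ or into the image of an earlier extension. Given $U$, there are at most $(kv_F)^{v_F}n^{v_F-|U|}$ choices, and each requires at least $i(U)$ further edges to lie in $G$. By \eqref{eq:spread},
\[
\EE X_\varphi^k\le\bigl((2kv_F)^{v_F}\max_U\mu(U)\bigr)^k.
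\]
Markov's inequality with $k=\lceil\log n\rceil$, and a union bound over $\varphi$, give (i).

If $X_\varphi>(kv_F)^{v_F}$, then we can greedily choose $k$ extensions with $U\ne V(F)$ each time. Under the assumption of (ii), the expected number of such sequences is at most $((2kv_F)^{v_F}n^{-\gamma})^k$. A constant $k>(a+v_F)/\gamma$ gives (ii).
\end{proof}

\section{The $H$-Game on $K_n$}\label{sec:game}
Except when we discuss the triangle, $H$ has $v\ge4$ vertices and minimum degree at least $2$, so $\lambda\ge1$.

\subsection{Balanced graphs}
Since $e-2=\lambda(v-2)$, the inequality $e_J-1\le\lambda(v_J-2)$ is equivalent to
\begin{equation}\label{eq:outside}
e-e_J-1\ge\lambda(v-v_J),
\end{equation}
and the same is true of the strict versions. Equality holds when $J$ is a single edge. This proves the last sentence of Theorem~\ref{thm:general}.

If $H$ is strictly $\lambda$-balanced, then taking $v_J=v-1$ shows that its minimum degree is at least $3$. For such $H$ we fix $0<\gamma\le1/\lambda$ such that
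\begin{equation}\label{eq:gamma}
n^{v-v_J}\,n^{-(e-e_J-1)/\lambda}\le n^{-\gamma}\qquad\text{for all }J\subset H\text{ with }3\le v_J<v.
\end{equation}

\begin{prop}\label{prp:examples}
The following graphs are strictly $\lambda$-balanced.
\begin{enumerate}[label=\normalfont\bfseries(\roman*)]
\item Every $d$-regular graph, $d\ge3$, on at least five vertices in which each cut with at least two vertices on both sides has at least $2d-2$ edges. This includes $K_k$ for $k\ge5$ and $K_{s,s}$ for $s\ge3$.
\item The random graph $G_{k,1/2}$, with probability tending to $1$ as $k\to\infty$ (compare \cite{BKK}).
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to consider induced subgraphs $J$. Put $t=v-v_J$, so $1\le t\le v-3$.

(i) Here $\lambda=d/2+(d-2)/(v-2)$. If $z$ edges leave $J$, then $e-e_J=(dt+z)/2$, and we need $z/2-1>(d-2)t/(v-2)$. This holds for $t=1$ because $z=d$ and $v\ge5$, and for $t\ge2$ because $z\ge2d-2$. A cut with $t$ vertices on one side has $t(k-t)$ edges in $K_k$, and at least $t(2s-t)/2$ edges in $K_{s,s}$, which gives the two examples.

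(ii) By Chernoff's bound, with probability tending to $1$ all degrees exceed $0.49k$ and every set of $j\ge k/3$ vertices spans $(1/4+o(1))j^2$ edges. Then $\lambda=(1/4+o(1))k$. The ratio $(e_J-1)/(v_J-2)$ is at most $(v_J+1)/2<\lambda$ if $v_J\le k/3$, and is $(1/4+o(1))v_J<\lambda$ if $k/3<v_J\le0.9k$. Otherwise $e-e_J\ge t(0.49k-t)>\lambda t+1$.
\end{proof}

Both sides of Theorem~\ref{thm:main} use the following restriction on how two copies of $H$ can overlap.

\begin{lem}\label{lem:overlap}
Let $H$ be strictly $\lambda$-balanced. Let $A,A'$ be copies of $H$ in $K_n$, with distinct edges $f,g\in A$ and distinct edges $f',g'\in A'$. Let $O\subseteq V(A)\cap V(A')$ be nonempty and disjoint from $f\cup f'$. Suppose that $V(A)\cap V(A')\subseteq O\cup f'$, and that every edge of $A-g$ meeting $O$ is an edge of $A'-g'$. Then $V(A)=V(A')$ and $f=f'$.
\end{lem}

\begin{proof}
If $f\subseteq U\subseteq V(A)$, then $A-g$ has at most $\lambda(|U|-2)+1$ edges inside $U$, with equality exactly when $U=f$ or $U=V(A)$. The same holds for $A',f',g'$.

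Let $t$ be the number of edges of $A-g$ meeting $O$. Taking $U=V(A)\setminus O$ gives $t\ge\lambda|O|$, with equality only if $V(A)=O\cup f$. On the other hand, these $t$ edges and $f'$ are edges of $A'-g'$ inside $O\cup f'$. Hence $t\le\lambda|O|$, with equality only if $V(A')=O\cup f'$ and the $t$ edges are all the edges of $A'-f'-g'$. So equality holds in both places. The graph $A'-f'-g'$ has no isolated vertices, and therefore $V(A')\subseteq V(A)$. Thus the vertex sets coincide, and $f=V(A)\setminus O=f'$.
\end{proof}

\subsection{Client's side}\label{sec:client}
Suppose that Waiter has a winning strategy. We fix it, let Client play as in Section~\ref{sec:random}, and derive a contradiction when $b$ is small. Put $p=1/b$ and $\Lambda=n^{v-2}p^{e-2}$.

A copy of $H$ is \emph{at stage $j$} if $j$ of its edges are marked and the others are free. In this subsection a \emph{link} is a copy at stage $e-2$, and classes are defined using only these links. Waiter's strategy offers the two terminals of a link together, since otherwise Client could deviate and win. Consequently, every class is eventually contained in a single offer and has size at most $b$. Until they are offered, classes can only merge.

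Let $N_j$ be the number of copies that ever reach stage $j$. Let $D_j$ count those among them for which the next offer that meets the copy contains at least two of its edges. Each of the other $N_j-D_j$ copies advances to stage $j+1$ with conditional probability $p$. Hence $\EE N_{j+1}=p\,\EE(N_j-D_j)$, and
\begin{equation}\label{eq:flow}
p^{e-2}N_0=\EE N_{e-2}+\sum_{j=0}^{e-3}p^{e-2-j}\,\EE D_j.
\end{equation}
The left-hand side is at least $p^{e-2}\binom nv\ge\Lambda n^2/v^v$. We shall bound the right-hand side without knowing the order of Waiter's offers.

For distinct edges $f,g$, let $Y_j(f,g)$ count the pairs $(A,I)$ where $A$ is a copy of $H$ containing $f$ and $g$, and $I\subseteq G$ is a set of $j$ other edges of $A$. Define
\[
\Delta=\max_{0\le j\le e-3}\ \max_{f\ne g}\ p^{e-3-j}Y_j(f,g).
\]
For an edge $h$, consider the round in which it is offered. Let $\cT(h)$ be the set of copies at stage $e-3$ that meet this offer exactly in $h$. If $h$ is marked, then these copies are precisely the new links. For a class $P$ that is present in this round and is not offered, let $k(h,P)$ be the number of edges of $P$ that lie in a member of $\cT(h)$.

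When $h$ is marked, some classes merge. In each resulting class choose a largest one of the old classes that it contains, and say that the others are \emph{absorbed}. Let $Q$ be the sum of $k(h,P)$ over all marked edges $h$ and all classes $P$ absorbed when $h$ is marked. Each absorption reduces the number of classes, and at least doubles the size of the class of every absorbed edge. Thus
\begin{equation}\label{eq:absorb}
\sum_{P\text{ absorbed}}1\le\binom n2,\qquad Q\le\sum_{P\text{ absorbed}}|P|\le\binom n2\log n.
\end{equation}

\begin{lem}\label{lem:basic}
We have $\Lambda n^2/v^v\le e\,n^2\,\EE\Delta+\EE(\Delta Q)$.
\end{lem}

\begin{proof}
During the whole game at most $n^2b/4$ pairs of edges share an offer. So $D_j\le(n^2b/4)\max Y_j$, and the sum in \eqref{eq:flow} is at most $(e-2)n^2\,\EE\Delta/4$.

Call a member of $\cT(h)$ \emph{internal} if its two free edges other than $h$ lie in one class when $h$ is offered. These two edges will share an offer, and a copy belongs to $\cT(h)$ for at most one $h$. Hence there are at most $n^2b\Delta/4$ internal copies in total. Each becomes a link with conditional probability $p$, so they contribute at most $n^2\,\EE\Delta/4$ to $\EE N_{e-2}$.

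Every other link has, when it is created, a terminal $f$ in an absorbed class. For given $h$ and $f$ there are at most $Y_{e-3}(f,h)\le\Delta$ such links. So there are at most $\Delta Q$ of them, and the lemma follows from \eqref{eq:flow}.
\end{proof}

Each $Y_j(f,g)$ is at most a sum of boundedly many extension counts, with $F=H$, with $R$ the union of two edges, and with $I$ a set of $j$ other edges. Let $R\subseteq U\subseteq V(H)$ and $J=H[U]$. Then $v_J\ge3$ and $e_J\ge2$, and $J$ contains at most $e_J-2$ edges of $I$. Therefore
\begin{equation}\label{eq:mu}
p^{e-3-j}\mu(U)\le
\begin{cases}
n^{v-v_J}p^{e-e_J-1},&v_J<v,\\
p^{e-3-j},&v_J=v.
\end{cases}
\end{equation}
Since always $\Delta\le2^en^v$, an event of probability $O(n^{-v-3})$ contributes only $O(1)$ to the right-hand side of Lemma~\ref{lem:basic}.

\begin{proof}[\bfseries Proof of the lower bound in Theorem~\ref{thm:general}]
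Let $\kappa=(\log n)^{v+4}$ and $b=\lfloor n^{1/\lambda^*}/\kappa\rfloor$. By the definition of $\lambda^*$, we have $\Lambda\ge\kappa$, and $n^{v_J-2}p^{e_J-1}\ge\kappa$ for every $J$ in the first line of \eqref{eq:mu}. So both lines of \eqref{eq:mu} are at most $\Lambda/\kappa$. By Lemma~\ref{lem:ext}(i), $\Delta=O(\Lambda/\log^2n)$ with probability $1-n^{-\omega(1)}$. Lemma~\ref{lem:basic} and \eqref{eq:absorb} now give $\Lambda=O(\Lambda/\log n)$, a contradiction.
\end{proof}

To remove the logarithms, we show that the links created by one edge rarely touch the same class many times. For distinct edges $f,f'$, let $Y^*(f,f')$ count the edges $h$ with the following property: there are copies $A,A'$ of $H$, with distinct edges $f,g,h\in A$ and distinct edges $f',g',h\in A'$, such that $A-f-g-h$ and $A'-f'-g'-h$ are contained in $G$.

\begin{lem}\label{lem:star}
Let $H$ be strictly $\lambda$-balanced and $b=\Theta(n^{1/\lambda})$. With probability $1-n^{-\omega(1)}$, we have $Y^*(f,f')\le bn^{-\gamma/2}$ for all $f\ne f'$.
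\end{lem}

\begin{proof}
There are boundedly many isomorphism types of the configuration $(A,A',f,f',g,g',h)$. Fix one, and apply Lemma~\ref{lem:ext}(i) with $F=A\cup A'$, $R=f\cup f'$ and $I=E(A-f-g-h)\cup E(A'-f'-g'-h)$. It suffices to prove that $\mu(U)=O(bn^{-\gamma})$ whenever $R\subseteq U\subseteq V(F)$.

Let $J$ be the subgraph of $A$ induced by its vertices in $U$. Let $J'$ be the subgraph of $A'$ induced by its vertices in $U\cup V(A)$. Let $i_1$ count the edges of $A-f-g-h$ outside $J$, and let $i_2$ count the edges of $A'-f'-g'-h$ outside $J'$. These two sets of edges are disjoint, so
\[
\mu(U)\le\mu_1\mu_2,\qquad\text{where}\quad\mu_1=n^{v-v_J}p^{i_1},\quad\mu_2=n^{v-v_{J'}}p^{i_2}.
\]
As $f\in J$, we have $i_1\ge e-e_J-2$. Hence $\mu_1=O(b)$ if $v_J=2$. Otherwise $\mu_1=O(bn^{-\gamma})$, by \eqref{eq:gamma} if $v_J<v$, and because $\gamma\le1/\lambda$ if $v_J=v$. As $f',h\in J'$, we have $v_{J'}\ge3$ and $i_2\ge e-e_{J'}-1$. Hence $\mu_2=O(n^{-\gamma})$ if $v_{J'}<v$, and $\mu_2=1$ otherwise.

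This leaves the case $U\cap V(A)=f$ and $V(A')\subseteq U\cup V(A)$. Let $O=(V(A)\cap V(A'))\setminus f$. This set contains an endpoint of $h$. It is disjoint from $U$, and hence from $f'$. Since $f\ne f'$, Lemma~\ref{lem:overlap} with the two copies interchanged gives an edge of $A'-g'$ that meets $O$ and is not in $A-g$. This edge is neither $h$ nor $f'$, so it belongs to $I$. It is not inside $U$, and it was not counted by $i_1$. Therefore $\mu(U)\le p\mu_1=O(1)$, which suffices.
\end{proof}

\begin{proof}[\bfseries Proof of the lower bound in Theorem~\ref{thm:main}]
Let $b=\lfloor cn^{1/\lambda}\rfloor$ for a small constant $c>0$, so that $\Lambda\ge c^{-(e-2)}$. By \eqref{eq:gamma}, the first line of \eqref{eq:mu} is at most $n^{-\gamma/2}$ for large $n$. Apply Lemma~\ref{lem:ext}(i) for $j<e-3$ and Lemma~\ref{lem:ext}(ii) for $j=e-3$. With probability $1-O(n^{-v-3})$ we get $\Delta\le C_0$, where $C_0$ depends on $H$ but not on $c$.

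We claim that $\EE Q\le2n^2$. Every integer $k\ge0$ satisfies
\[
k\le1+\frac{|P|}{\log n}+\frac{k(k-1)\log n}{|P|},
\]
as one sees by comparing $k-1$ with $|P|/\log n$. Apply this to each term of $Q$. By \eqref{eq:absorb}, the first two summands contribute at most $n^2$ in total. Since $k(h,P)$ is determined before Client decides whether to mark $h$,
\begin{equation}\label{eq:Q}
\EE Q\le n^2+p\log n\cdot\EE\sum_h\sum_P\frac{k(h,P)(k(h,P)-1)}{|P|},
\end{equation}
where now $h$ runs over all edges and $P$ over all classes for which $k(h,P)$ is defined.

For two edges $f\ne f'$ that ever share a class, let $\sigma(f,f')$ be the size of the first class containing both. The double sum in \eqref{eq:Q} is at most
\[
\sum_f\sum_{f'}\frac{Y^*(f,f')}{\sigma(f,f')}.
\]
For fixed $f$, the $i$-th edge $f'$ to join its class has $\sigma(f,f')\ge i+1$. So $\sum_{f'}1/\sigma(f,f')\le\log n$. By Lemma~\ref{lem:star} and the trivial bound $Y^*\le n^2$, the second term of \eqref{eq:Q} is $O(n^{2-\gamma/2}\log^2n)$. This proves the claim.

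Lemma~\ref{lem:basic} now gives $\Lambda\le v^v(e+2)C_0+o(1)$, which is false if $c$ is small enough.
\end{proof}

\subsection{Waiter's side}
We return to the links and classes of the introduction, defined using all of Client's edges. If Waiter always offers a union of classes, then he wins. Indeed, suppose that Client completes a copy of $H$. When he took its penultimate edge, the copy was a link. So its last edge was in the same offer and went to Waiter, a contradiction.

Waiter therefore needs only to keep the classes small. Theorem~\ref{thm:criterion} charges him a factor $s(y)$ for each edge $y$ of Client. For this reason we track, along with a class, the classes from which Client took the edges of its links, and so on recursively.

A \emph{pointed copy} is a copy of $H$ in $K_n$ with two distinguished edges, its \emph{terminals}. Its other $e-2$ edges form its \emph{body}. Given a set $\cL$ of pointed copies, call a set of edges \emph{closed} if it contains all edges of every member of $\cL$ that has a terminal in it. Let $\cl(x)$ be the smallest closed set containing the edge $x$, and let $\cL_x$ be the set of members of $\cL$ with a terminal in $\cl(x)$.

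We call a family $\cF$ of edge sets an \emph{$\ell$-witness family} if, for every $\cL$ and $x$ with $|\cl(x)|>\ell$, some member of $\cF$ is contained in the union of the bodies of the members of $\cL_x$. In this subsection we put $p=16/b$.

\begin{lem}\label{lem:witness}
Let $1\le\ell\le b/4$, and let $\cF$ be an $\ell$-witness family whose members have size at most $L$. If
\[
\sum_{Z\in\cF}p^{|Z|}<2^{-70L}\max\{2^{-(e+1)\ell},\ \ell^{-L}\},
\]
then Waiter wins the $H$-game.
\end{lem}

\begin{proof}
Waiter follows the strategy of Theorem~\ref{thm:criterion}. When at most $b$ edges are free, he offers all of them. After each round we add the new links, one at a time, to a list $\cL$ from which nothing is ever removed. The class of a free edge $x$ is contained in $\cl(x)$. So it suffices to show that all closures always have size at most $\ell$.

Suppose not, and stop the list at the first addition, of a link $A$ say, that gives $|\cl(x)|>\ell$ for some $x$. All rounds so far were ordinary. The new closure of $x$ is contained in the union of the old closures of $x$ and of the edges of $A$. Hence $|\cl(x)|\le(e+1)\ell$.

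Let $Z\in\cF$ be contained in the union of the bodies of $\cL_x$. Then $Z\subseteq\cl(x)$, and Client owns $Z$. The class in which an edge $y\in Z$ was offered was formed by links already on the list. So it has size at most $\ell$ and is contained in $\cl(y)\subseteq\cl(x)$. Different edges of $Z$ were taken in different rounds, so these classes are disjoint. It follows that
\[
\prod_{y\in Z}s(y)\le\min\{2^{(e+1)\ell},\ \ell^L\},
\]
contradicting Theorem~\ref{thm:criterion}.
\end{proof}

We construct witness families by exploring $\cl(x)$. An exploration maintains a vertex set $V$ and an edge set $Z$, initially $V=x$ and $Z=\emptyset$. A \emph{step} selects $A\in\cL_x$ that has a terminal inside $V$ and whose body is not contained in $Z$. It then adds the vertices of $A$ to $V$ and the body of $A$ to $Z$.

Let $J$ be the subgraph of $A$ induced by its vertices that were already in $V$. The step adds $v-v_J$ vertices and at least $\max\{1,e-e_J-1\}$ edges. Define the \emph{cost} of a step that adds $i$ edges to be $p^i$. When $|V|=O(\log n)$, the total cost of all possible steps with given values of $v_J$ and $e_J$ is
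\begin{equation}\label{eq:cost}
O\bigl((\log n)^v\,n^{v-v_J}\,p^{\max\{1,\,e-e_J-1\}}\bigr).
\end{equation}

\begin{proof}[\bfseries Proof of the upper bound in Theorem~\ref{thm:general}]
Let $\kappa=(\log n)^{v+2e+1}$ and $b\ge16\kappa n^{1/\lambda_*}$. Put $r=\lceil\log n\rceil$, $\ell=(vr)^2$ and $L=er$.

Suppose that an exploration cannot be continued after fewer than $r$ steps. Then every $A\in\cL_x$ with a terminal inside $V$ has its body in $Z$. Each vertex of $A$ outside that terminal lies in an edge of the body, so $V(A)\subseteq V$. Thus the edges of $\cl(x)$ inside $V$ form a closed set, and $|\cl(x)|\le|V|^2\le\ell$.

It follows that the sets $Z$ obtainable in exactly $r$ steps form an $\ell$-witness family $\cF$. By the definition of $\lambda_*$, \eqref{eq:cost} is $O((\log n)^v/\kappa)$. As $n^2\le4^r$, we get
\[
\sum_{Z\in\cF}p^{|Z|}\le n^2\bigl(O((\log n)^v/\kappa)\bigr)^r<(2^{70}\ell)^{-er}.
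\]
Lemma~\ref{lem:witness} completes the proof.
\end{proof}

From now on $H$ is strictly $\lambda$-balanced. To lose only a constant factor, we must show that $|\cl(x)|$ is linear in the number of steps, and that a typical step can be specified without the factor $(\log n)^v$. The difficulty comes from copies whose bodies have already been exposed. They cost nothing, yet they provide new terminals at which later copies may be attached. We show that these terminals are confined to a short list.

\subsubsection{A refined exploration}
Call a step \emph{regular} if $v_J=2$, and \emph{degenerate} otherwise. If a regular step attaches $A$ at the terminal $f$, then we call $V(A)$ a \emph{bag} and $V(A)\setminus f$ its \emph{interior}. Let $S$ consist of the endpoints of $x$ and of all vertices of the copies used in degenerate steps. Interiors are pairwise disjoint, and every vertex of $V\setminus S$ lies in one of them.

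For $T\subseteq V$, let $\Gamma(T)$ be the union of $T$ and all bags whose interior meets $T$. Then $|\Gamma(T)|\le v|T|$. We write $\Gamma^i$ for the $i$-th iterate. Put $M=2v^3+1$, and call an edge of $K_n$ a \emph{candidate} if it lies inside $\Gamma^M(S\cup B)$, where $B$ is a bag or is empty. A candidate remains a candidate as the exploration proceeds.

Fix an ordering of $E(K_n)$. The refined exploration repeats the following \emph{query}. Take the first candidate $f$ that has not been declared exhausted. If some member of $\cL_x$ has terminal $f$ and a body not contained in $Z$, make a step with one such member. Otherwise declare $f$ \emph{exhausted}.

\begin{lem}\label{lem:candidates}
If all candidates are exhausted, then every edge of $\cl(x)$ is a candidate.
\end{lem}

\begin{proof}
A \emph{chain} is a sequence $f_0,A_1,f_1,\dots,A_j,f_j$, with $j\ge0$, in which each $A_i\in\cL_x$ has terminals $f_{i-1},f_i$ and has its body in $Z$. Note that $V(A_i)\subseteq V$. Let $E'$ be the set of last edges of chains whose first edge lies inside $S$ or inside a bag. Then $x\in E'$ and $Z\subseteq E'$.

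It suffices to show that every edge of $E'$ is a candidate. Indeed, in that case a member of $\cL_x$ with a terminal in $E'$ has its body in $Z$, because that terminal is exhausted. Its other terminal is then in $E'$ too. So $E'\cap\cl(x)$ is closed, and $\cl(x)\subseteq E'$.

Fix an edge of $E'$ and a shortest chain of the above kind ending in it. The edges $f_i$ are distinct, and none of $f_1,\dots,f_j$ lies inside a bag. In particular, no $V(A_i)$ is a bag. Put $k=v^2$ and $t=vk$. A \emph{segment} is a run of between $1$ and $k$ consecutive copies in the chain.

\begin{clm}\label{clm:segment}
Let $S\subseteq R\subseteq V$, and let $T$ be the set of vertices of a segment. Then either $T\subseteq\Gamma^t(R)$, or some interior is disjoint from $R$ and meets every terminal of the segment.
\end{clm}

\begin{proof}
Suppose that $T\not\subseteq\Gamma^t(R)$. The $t+1$ nested sets $T\cap\Gamma^i(R)$, $0\le i\le t$, all have size less than $|T|\le t$. So there is $i<t$ such that $R'=\Gamma^i(R)$ satisfies
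\begin{equation}\label{eq:gap}
T\cap\Gamma(R')=T\cap R'\ne T.
\end{equation}
Among the bags whose interior meets $T\setminus R'$, let $B$ be the one created last. Let $I$ be its interior and let $A'$ be the copy that created it. Then $I\cap R'=\emptyset$, since otherwise $B\subseteq\Gamma(R')$, contrary to \eqref{eq:gap}.

We show that every edge $yz\in Z$ with $y\in I$ and $y,z\in T$ belongs to the body of $A'$. As $y\notin S$, this edge was added in a regular step, with bag $B'$ say. This bag was not created before $B$, since it contains $y$. Suppose that it was created after $B$. Then $y$ is not in the interior of $B'$, so $z$ is. The choice of $B$ gives $z\in R'$, whence $y\in\Gamma(R')$. By \eqref{eq:gap}, $y\in R'$, a contradiction. Thus $B'=B$.

Now let $A$ be a copy in the segment that meets $I$. Suppose that a terminal $f$ of $A$ misses $I$, and let $g$ be its other terminal. Apply Lemma~\ref{lem:overlap} with $O=V(A)\cap I$, with $f'=B\setminus I$, and with $g'$ the other terminal of $A'$. Its hypotheses hold by the previous paragraph. It gives $V(A)=B$, which is impossible. So both terminals of $A$ meet $I$. Consecutive copies share a terminal, and therefore all terminals of the segment meet $I$.
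\end{proof}

Let $R_0=S\cup f_0$ and $R_1=\Gamma^t(R_0)$. Since $M=2t+1$, it is enough to prove that $f_j\subseteq\Gamma^{t+1}(R_1)$. Let $i$ be the largest index with $f_i\subseteq R_1$. We may assume that $i<j$.

If $j-i\le k$, apply the claim to $A_{i+1},\dots,A_j$ with $R=R_1$. No set disjoint from $R_1$ meets $f_i$, so the first alternative holds and we are done.

Suppose that $j-i>k$. No segment of $k$ copies among $A_{i+1},\dots,A_j$ is contained in $R_1$. By the claim with $R=R_0$, each such segment has an interior that meets all its terminals. Segments shifted by one position share $k$ terminals, whereas at most $(v-2)^2<k$ edges can meet two given distinct interiors. Hence a single interior $I$ meets all of $f_i,\dots,f_j$. As it meets $f_i$, we have $I\subseteq\Gamma(R_1)$.

Apply the claim once more, to the last $k$ copies, with $R=\Gamma(R_1)$. The second alternative would give an interior other than $I$ that meets their $k+1$ terminals, which is impossible. Therefore $f_j\subseteq\Gamma^{t+1}(R_1)$.
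\end{proof}

\begin{proof}[\bfseries Proof of the upper bound in Theorem~\ref{thm:main}]
Let $b\ge Cn^{1/\lambda}$, and put
\[
d=\lceil8/\gamma\rceil,\qquad C_1=\bigl(v^M(vd+v+2)\bigr)^2,\qquad r=\lfloor\eta\log n\rfloor,\qquad\ell=C_1r,\qquad L=(e+1)\ell.
\]
Here $\eta=\eta(H)>0$ is so small that $3^{2\ell+1}2^{71L}\le n$. The constant $C\ge16$ will be chosen last.

Run the refined exploration until it has made $r$ regular steps, or has made $d$ degenerate steps, or has exhausted all candidates. As long as neither of the first two events has occurred, we have $|S|\le vd+2$ and there are fewer than $r$ bags. So there are at most $C_1r=\ell$ candidates. By Lemma~\ref{lem:candidates}, if $|\cl(x)|>\ell$ then one of the first two events must occur. Let $\cF$ consist of the final sets $Z$ of all runs, for all $\cL$ and $x$, that end in one of these two ways. Then $\cF$ is an $\ell$-witness family, and its members have size at most $e(r+d)\le L$.

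Each query has one of three outcomes: exhausted, regular or degenerate. A run has at most $\ell$ outcomes of the first kind and at most $r+d\le\ell$ others. Hence there are at most $3^{2\ell+1}$ possible sequences of outcomes.

Fix $x$ and such a sequence. The edge $f$ examined in a query is then determined by the copies chosen in earlier steps. So the total cost of the possible choices in a regular step is at most
\[
\varepsilon:=e\cdot v!\cdot n^{v-2}p^{e-2}\le e\cdot v!\cdot(16/C)^{e-2}.
\]
Choose $C$ so that $\varepsilon\le2^{-5/\eta}$. Then $\varepsilon^r\le n^{-4}$ for large $n$. By \eqref{eq:cost}, \eqref{eq:gamma} and $p\le n^{-1/\lambda}\le n^{-\gamma}$, the total cost of the possible choices in a degenerate step is at most $n^{-\gamma/2}$. Consequently
\[
\sum_{Z\in\cF}p^{|Z|}\le n^2\,3^{2\ell+1}\bigl(\varepsilon^r+n^{-\gamma d/2}\bigr)\le2n^{-2}\,3^{2\ell+1}<2^{-71L}.
\]
Since $2^{-71L}=2^{-70L}2^{-(e+1)\ell}$ and $\ell\le b/4$, Waiter wins by Lemma~\ref{lem:witness}.
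\end{proof}

\subsection{The clique game}
\begin{proof}[\bfseries Proof of Theorem~\ref{thm:cliques}]
For $k\ge4$ we have $1/\lambda(K_k)=2(k-2)/(k^2-k-4)$. The case $k\ge5$ follows from Theorem~\ref{thm:main} and Proposition~\ref{prp:examples}. The graph $K_4$ is $\lambda$-balanced, so the case $k=4$ follows from Theorem~\ref{thm:general}. It remains to prove that $q_c(n,K_3)=\Theta(n)$.

If $b\ge n-1$, Waiter goes through the vertices in order and offers all free edges at the current vertex. Each vertex then has at most one Client's edge to a later vertex, so Client's graph is a forest.

Now let $b=\lfloor n/100\rfloor$ and $p=1/b$, and suppose that Waiter has a winning strategy. Let Client play as in Section~\ref{sec:client}. The identity \eqref{eq:flow} holds for the triangle as well. Two edges lie in at most one triangle, so $D_0\le n^2b/4$ and
\[
\EE N_1\ge p\left(\binom n3-\frac{n^2b}{4}\right)\ge16n^2.
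\]
By \eqref{eq:spread}, the probability that some nonempty set of $s\le b$ vertices spans at least $10s$ edges of $G$ is at most
\[
\sum_{s=21}^{b}\binom ns\binom{\binom s2}{10s}p^{10s}
\le\sum_{s=21}^b\left[\frac{3n}{s}\left(\frac{3s}{20b}\right)^{10}\right]^s
\le\sum_{s=21}^b\left(\frac{s}{2b}\right)^s=O(n^{-21}).
\]
Suppose that there is no such set. A link consists of two terminals $xy,xz$, which lie in a common offer $W$, and an edge $yz\in G$. For given $x$ and $W$, let $d_W(x)\le b$ be the number of edges of $W$ at $x$. Their other endpoints span at most $10d_W(x)$ edges of $G$. Hence
\[
N_1\le\sum_x\sum_W10\,d_W(x)\le10n^2.
\]
As always $N_1\le n^3$, we obtain $\EE N_1\le10n^2+o(1)$, a contradiction.
\end{proof}

\section{Final words}\label{sec:final}
We have found the order of the critical bias for every clique except $K_4$, where a polylogarithmic gap remains. In $K_4$, a triangle attains equality in \eqref{eq:outside}, so degenerate steps are no longer polynomially unlikely. The percolation threshold of $K_4$ does contain a logarithmic factor \cite{BBM}.

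\begin{qst}
Is $q_c(n,K_4)=\Theta(\sqrt n)$?
\end{qst}

For graphs that are not $\lambda$-balanced, the exponents in Theorem~\ref{thm:general} differ. The lower bound still shows that Client is polynomially stronger than Maker whenever $H$ contains a cycle and is strictly $2$-balanced, that is, $H$ itself is the only subgraph attaining $m_2(H)$. Indeed, such a graph is either the triangle or satisfies $\lambda^*<m_2(H)$. The smallest graph for which Theorem~\ref{thm:general} leaves the exponent open is $K_4$ minus an edge.

\begin{qst}
What is the exponent of $q_c(n,H)$ when $H$ is not $\lambda$-balanced? Is it at most $1/m(H)$ for every $H$ that contains a cycle?
\end{qst}

Finally, the constants in Theorem~\ref{thm:main} are far apart. The leading constant of the percolation threshold is known for large cliques \cite{BKKP}, and one may ask for the same precision in the game.

\begin{qst}
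Does $q_c(n,K_k)/n^{1/\lambda(K_k)}$ converge for every $k\ge5$?
\end{qst}

\begin{thebibliography}{99}

\bibitem{AL} M.~Aizenman and J.~L. Lebowitz, Metastability effects in bootstrap percolation, \emph{J. Phys. A} 21 (1988), 3801--3813.

\bibitem{BBM} J.~Balogh, B.~Bollob\'as and R.~Morris, Graph bootstrap percolation, \emph{Random Structures Algorithms} 41 (2012), 413--440.

\bibitem{BK} Z.~Bartha and B.~Kolesnik, Weakly saturated random graphs, arXiv:2007.14716.

\bibitem{BKK} Z.~Bartha, B.~Kolesnik and G.~Kronenberg, $H$-percolation with a random $H$, arXiv:2312.03663.

\bibitem{BKKP} Z.~Bartha, B.~Kolesnik, G.~Kronenberg and Y.~Peled, Sharp Fuss-Catalan thresholds in graph bootstrap percolation, arXiv:2510.26724.

\bibitem{Beck02} J.~Beck, Positional games and the second moment method, \emph{Combinatorica} 22 (2002), 169--216.

\bibitem{Beck08} J.~Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

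\bibitem{BL} M.~Bednarska and T.~\L{}uczak, Biased positional games for which random strategies are nearly optimal, \emph{Combinatorica} 20 (2000), 477--488.

\bibitem{BB} M.~Bednarska-Bzd\c{e}ga, On weight function methods in Chooser-Picker games, \emph{Theoret. Comput. Sci.} 475 (2013), 21--33.

\bibitem{BHL} M.~Bednarska-Bzd\c{e}ga, D.~Hefetz and T.~\L{}uczak, Picker-Chooser fixed graph games, \emph{J. Combin. Theory Ser. B} 119 (2016), 122--154.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s, Biased positional games, \emph{Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{DK} O.~Dean and M.~Krivelevich, Client-Waiter games on complete and random graphs, \emph{Electron. J. Combin.} 23(4) (2016), P4.38; arXiv:1603.05429.

\bibitem{ES} P.~Erd\H{o}s and J.~L. Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{HKSS} D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, \emph{Positional Games}, Birkh\"auser, 2014.

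\bibitem{Nen1} R.~Nenadov, Probabilistic intuition holds for a class of small subgraph games, arXiv:2207.02772.

\bibitem{Nen2} R.~Nenadov, Probabilistic and game thresholds, arXiv:2610.30730.

\bibitem{NSS} R.~Nenadov, A.~Steger and M.~Stojakovi\'c, On the threshold for the Maker-Breaker $H$-game, \emph{Random Structures Algorithms} 49 (2016), 558--578.

\bibitem{Spencer} J.~Spencer, Counting extensions, \emph{J. Combin. Theory Ser. A} 55 (1990), 247--255.

\end{thebibliography}
\end{document}
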